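# A short proof of the Lazarev–Markl equivalences for disconnected rational spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lazarev and Markl described the homotopy category of spaces with finitely many nilpotent rational components of finite type in two ways, by commutative dg algebras and by complete dg Lie algebras. We give a short proof of both descriptions. The first follows from one lifting lemma and the second from one explicit chain homotopy. The same homotopy determines the Maurer–Cartan space of a disjoint product of arbitrary complete dg Lie algebras.

## Introduction

In [LM], Lazarev and Markl extended the theories of Quillen [Q] and Sullivan [S] to disconnected spaces. We give new proofs of their main results, Theorems A–D, and of their theorem on Maurer–Cartan spaces of disjoint products, all in the original generality.

The commutative half of [LM] rests on a study of maps out of a localization $A[u^{-1}]$. That algebra need not be cofibrant, so both the target and its path object have to be modified. Non-negatively graded algebras are treated by a separate argument, and the finite type condition is handled with André–Quillen spectral sequences and differential Ext. We invert an idempotent by attaching two cells instead. Extending a map over these cells is a *linear* problem in an acyclic complex. The resulting lifting lemma treats maps, homotopies and augmentations together.

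The Lie half of [LM] uses associative Koszul duality, a model structure on complete dg Lie algebras, and a computation of the cohomology of completed free products. We need none of these. The disjoint product $\mathfrak g\sqcup\mathfrak h$ maps onto the two-dimensional Lie algebra $0\sqcup0$, which has exactly two Maurer–Cartan elements. A chain homotopy that deletes one letter from a word shows that the fibres over these elements are equivalent to $\mathfrak g$ and $\mathfrak h$.

Several ingredients have precedents. The two-cell extension occurs as an auxiliary object in [LM, §2], and the homotopical universal property of localization is well known; see [TV, §1.2.9] and [BCL]. The acyclicity of $\mathfrak g\sqcup0$ is in [CL, Theorem 5.7] and [BM, Lemma 6.1]. Our homotopy comes from the usual contraction of the Amitsur complex of an augmented algebra. The arguments of Section 5 are standard, compare [Q], [H2], [LV, Chapter 11] and [LM, §9], and are included for completeness.

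The work closest to Section 6 is that of Buijs, Félix, Murillo and Tanré [BFMT1]. They find the gauge classes in the free Lie model of a finite complex by sorting Maurer–Cartan elements according to their linear part and then filtering by the number of remaining letters. We use the same two devices. The explicit homotopy removes the need for freeness and controls the whole Chevalley–Eilenberg algebra.

Maunder [M] gave a simpler proof of an analogue of Theorem 1.2 below for a restricted class of curved Lie algebras. His paper builds on [LM] and on a further model structure. The Lie models of non-connected spaces in [BFMT2] and [CF] belong to other categories, with other weak equivalences, and are not used here.

### Notation and conventions

The ground field $k$ has characteristic zero. A *cdga* is a unital commutative dg algebra, graded cohomologically; the zero algebra is allowed. We write $\mathscr A$ for the category of $\mathbb Z$-graded cdgas, $\mathscr A_{\ge0}$ for that of non-negatively graded ones, and $\mathscr S$ for simplicial sets. On categories and sets of homotopy classes, the subscript $+$ means augmented or pointed. For an augmented algebra $A$, the augmentation ideal is $A_+$, and $\operatorname{Ind}A:=A_+/A_+^2$.

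A *cell extension* of a cdga $R$ is obtained by freely adjoining a well-ordered set of generators, the differential of each lying in the subalgebra generated by $R$ and the earlier ones. As an $R$-module it has a well-ordered filtration whose quotients are shifts of $R$. Tensoring with it over $R$ therefore preserves quasi-isomorphisms. A *minimal algebra* is a cell extension of $k$ with generators of positive degree and decomposable differential. It has a unique augmentation.

Besides elementary model category theory [Ho], we use the following classical facts.

**(F1)** [H1], [BG, §4]. The categories $\mathscr A$ and $\mathscr A_{\ge0}$, and hence their augmented versions, are model categories. The weak equivalences are the quasi-isomorphisms, the fibrations are the surjections, and cell extensions are cofibrations. For cofibrant $Q$, the set $[Q,D]$ consists of maps $Q\to D$ modulo homotopies $Q\to D^I$. Here $D^I=D[t,dt]$, or $D^I=k\oplus D_+[t,dt]$ in the augmented case.

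**(F2)** [BG, §8]. The functor $\Omega$ of polynomial forms takes disjoint unions to products, injections to surjections, and weak equivalences to quasi-isomorphisms. Together with $\langle Q\rangle:=\operatorname{Hom}(Q,\Omega(\Delta^\bullet))$, it thus forms a contravariant Quillen adjunction between $\mathscr S$ and either category of cdgas, and likewise in the pointed case. In particular, $\langle-\rangle$ takes quasi-isomorphisms of cofibrant cdgas to weak equivalences.

**(F3)** [BG, 7.7 and 9.4]. Every $A\in\mathscr A_{\ge0}$ with $H^0(A)=k$ receives a quasi-isomorphism from a minimal algebra. For $k=\mathbb Q$, the derived adjunction of (F2) restricts to an anti-equivalence between

- the homotopy category of connected nilpotent rational simplicial sets of finite $\mathbb Q$-type, and
- the full subcategory of $\operatorname{ho}\mathscr A_{\ge0}$ on those $A$ with $H^0(A)=\mathbb Q$ whose minimal model has finitely many generators in each degree.

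The same holds for pointed spaces and augmented algebras.

**(F4)** [Q, Appendix B]. For a dg Lie algebra $L$, the symmetrization $S(L)\to U(L)$ is a natural isomorphism of complexes.

**(F5)** [W, §7.2]. The free Lie algebra on a vector space $V$ has homology $H_0=k$, $H_1=V$ and $H_n=0$ for $n\ge2$.

A *dgla* is a homologically graded dg Lie algebra. It is *complete* if it is an inverse limit of finite-dimensional nilpotent dglas. Complete dglas and continuous maps form the category $\hat{\mathscr L}$, whose coproduct $*$ is the completed free product.

The set $\mathrm{MC}(\mathfrak g)$ of *MC elements* consists of the $\xi\in\mathfrak g_{-1}$ with $d\xi+\frac12[\xi,\xi]=0$. Such a $\xi$ gives the twisted dgla $\mathfrak g^\xi$, whose differential we write as $d+[\xi,-]$. We put $\mathrm{MC}_\bullet(\mathfrak g):=\mathrm{MC}(\Omega(\Delta^\bullet)\hat\otimes\mathfrak g)$, with base point $0$. In such tensor products, cohomological degree $n$ counts as homological degree $-n$.

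The Chevalley–Eilenberg algebra of $\mathfrak g\in\hat{\mathscr L}$ is the augmented cdga $\mathrm{CE}(\mathfrak g)=S(\Sigma\mathfrak g^*)$, where $\mathfrak g^*$ is the continuous dual. Its differential is $d'+d''$, with $d'$ dual to the differential of $\mathfrak g$ and $d''$ dual to the bracket. As in [LM], a map $f$ in $\hat{\mathscr L}$ is a *weak equivalence* if $\mathrm{CE}(f)$ is a quasi-isomorphism. The homotopy category $\operatorname{ho}\hat{\mathscr L}$ is the localization at these maps, so no model structure is needed to define it.

Finally, let $\mathfrak s$ be the free dgla on one MC element $x$; it has basis $x,[x,x]$. The *disjoint product* of complete dglas is
$$\mathfrak g\sqcup\mathfrak h:=(\mathfrak g*\mathfrak s)^x*\mathfrak h .$$
Our arguments apply to any bracketing of an iterated disjoint product.

## 1. Main results

All theorems in this section are due to Lazarev and Markl.

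A cdga $A$ is *homologically disconnected* if $H^{<0}(A)=0$ and $H^0(A)\cong k^m$ as an algebra, for some finite $m\ge1$. It is *homologically connected* if moreover $m=1$. The superscripts $dc$ and $c$ indicate the corresponding full subcategories.

**Theorem A.** *The functor $\operatorname{ho}\mathscr A^{dc}_{\ge0}\to\operatorname{ho}\mathscr A^{dc}$ given by inclusion is an equivalence.*

For a category $\mathscr C$, let $\operatorname{Prod}(\mathscr C)$ have as objects the non-empty finite families of objects of $\mathscr C$. The set of morphisms from $(A_i)$ to $(D_l)$ is $\prod_l\coprod_i\mathscr C(A_i,D_l)$.

**Theorem B.** *Taking products gives equivalences*
$$\operatorname{Prod}(\operatorname{ho}\mathscr A^c_{\ge0})\simeq\operatorname{ho}\mathscr A^{dc}_{\ge0},\qquad \operatorname{Prod}(\operatorname{ho}\mathscr A^c)\simeq\operatorname{ho}\mathscr A^{dc}.$$
*Every object of $\mathscr A^{dc}_{\ge0}$ is even isomorphic to a finite product of objects of $\mathscr A^c_{\ge0}$.*

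**1.1. Definition.** A cofibrant cdga $Q$ has *finite type* if, for every augmentation of $Q$, the cohomology of $\operatorname{Ind}Q$ is finite-dimensional in each degree. An arbitrary cdga has finite type if some cofibrant replacement of it does.

In the next two theorems $k=\mathbb Q$. The prefix $\mathrm f\mathbb Q$ selects the algebras of finite type. The category $\mathrm{fN}\mathbb Q\text{-ho}\,\mathscr S^{dc}$ consists of the non-empty simplicial sets with finitely many components, each nilpotent, rational and of finite $\mathbb Q$-type.

**Theorem C.** *The functor $\Omega$ is an anti-equivalence from $\mathrm{fN}\mathbb Q\text{-ho}\,\mathscr S^{dc}$ to each of $\mathrm f\mathbb Q\text{-ho}\,\mathscr A^{dc}_{\ge0}$ and $\mathrm f\mathbb Q\text{-ho}\,\mathscr A^{dc}$. The same holds for pointed spaces and augmented algebras.*

Let $\mathrm f\mathbb Q\text{-ho}\,\hat{\mathscr L}^{dc}$ be the full subcategory of $\operatorname{ho}\hat{\mathscr L}$ on the dglas $\mathfrak g_1\sqcup\dots\sqcup\mathfrak g_m$ in which each $\mathfrak g_i$ is non-negatively graded with degreewise finite-dimensional homology.

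**Theorem D.** *The functor $\mathrm{MC}_\bullet$ induces an equivalence*
$$\mathrm f\mathbb Q\text{-ho}\,\hat{\mathscr L}^{dc}\simeq\mathrm{fN}\mathbb Q\text{-ho}\,\mathscr S^{dc}_+ .$$

The last statement is [LM, Theorem 1.7]. It holds over any $k$ of characteristic zero.

**1.2. Theorem.** *For arbitrary complete dglas $\mathfrak g_1,\dots,\mathfrak g_m$, there is a weak equivalence*
$$\coprod_i\mathrm{MC}_\bullet(\mathfrak g_i)\longrightarrow\mathrm{MC}_\bullet(\mathfrak g_1\sqcup\dots\sqcup\mathfrak g_m).$$

We prove Theorems A–C in Section 4, Theorem 1.2 in Section 6, and Theorem D in Section 7.

# Part 1. Commutative models

Throughout this part, $\mathscr E$ stands for either $\mathscr A$ or $\mathscr A_{\ge0}$.

## 2. Idempotents and maps out of products

**2.1. Lemma.** *Let $Q\in\mathscr E$ and let $e\in H^0(Q)$ be idempotent. There is a cofibration $j:Q\to Q_e$ in $\mathscr E$ with the following properties.*

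(a) *The map $j_*$ identifies $H(Q_e)$ with $H(Q)/(1-e)$.*

(b) *Let $p:E\to E'$ be a surjection in $\mathscr E$. Suppose that $f:Q\to E$ and $g:Q_e\to E'$ satisfy $pf=gj$ and $f_*(e)=1$. Then there is $h:Q_e\to E$ with $hj=f$ and $ph=g$.*

*Proof.* Properties (a) and (b) imply that $j$ is a cofibration. Indeed, if $p$ is an acyclic fibration and $pf=gj$, then $p_*f_*(e)=g_*j_*(e)=1$, so $f_*(e)=1$ automatically.

In $\mathscr A_{\ge0}$ there are no coboundaries of degree $0$, so $e$ is an idempotent cocycle. Take for $Q_e$ the direct factor $Q/(1-e)$. Then (a) is clear. Property (b) holds because $f(e)=1$ and $j$ is onto.

In $\mathscr A$, choose a cocycle $u$ representing $e$ and put
$$Q_e:=Q[y,z],\qquad |y|=0,\quad |z|=-1,\qquad dy=0,\quad dz=uy-1 .$$
As a complex, this is the cone of multiplication by $uy-1$ on $Q[y]$. Multiplication by $ey-1$ on $H(Q)[y]$ is injective, with cokernel $H(Q)[e^{-1}]=H(Q)/(1-e)$. This proves (a).

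For (b), consider the complex
$$T(E)^n=E^n\oplus E^{n-1},\qquad \partial(a,b)=(da,\ f(u)a-db),$$
and define $T(E')$ in the same way from $pf$. An extension of $f$ to $Q_e$ is exactly a solution $c=(h(y),h(z))$ of the equation
$$\partial c=(0,1).$$
Up to a shift, $T(E)$ is the cone of multiplication by $f(u)$, which induces the identity on $H(E)$. So $T(E)$ is acyclic. The same is true of $T(E')$, and hence of the kernel $N$ of the surjection $T(E)\to T(E')$.

Lift the solution given by $g$ to some $c\in T(E)$. Then $\partial c-(0,1)$ is a cocycle of $N$, so it equals $\partial c'$ with $c'\in N$. The solution $c-c'$ defines $h$. ∎

**2.2. Proposition.** *Let $A=A_1\times\dots\times A_m$ and $D=D_1\times\dots\times D_r$ in $\mathscr E$, with all $D_l$ homologically connected. The projections induce a bijection*
$$[A,D]\cong\prod_{l}\coprod_i\,[A_i,D_l]. \tag{1}$$
*If $A$ and $D$ are augmented through their last factors, the projections induce a bijection*
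$$[A,D]_+\cong[A_m,D_r]_+\times\prod_{l<r}\coprod_i\,[A_i,D_l]. \tag{2}$$

*Proof.* Let $Q\to A$ be a cofibrant replacement. A map or homotopy from $Q$ to $D$ is a family of maps or homotopies to the $D_l$. In the augmented case only the last member has to respect augmentations. We may therefore assume $r=1$.

Let $e_i\in H^0(Q)$ correspond to the unit of $A_i$. By Lemma 2.1(b) for $A_i\to0$, the map $Q\to A_i$ extends to
$$q_i:Q_{e_i}\to A_i. \tag{3}$$
This is a quasi-isomorphism by 2.1(a), and its source is cofibrant. So $[A_i,D]\to[A,D]$ is restriction along $Q\to Q_{e_i}$.

Since $H^0(D)=k$, a map $Q\to D$ sends exactly one of the $e_i$ to $1$. It extends to $Q_{e_i}$ for that $i$, by 2.1(b) for $D\to0$, and for no other $i$, by 2.1(a). If two maps $Q_{e_i}\to D$ have homotopic restrictions to $Q$, they are homotopic, by 2.1(b) for $D^I\to D\times D$. This proves (1).

In the augmented case, augment $Q_{e_m}$ through $q_m$. Every augmented map $Q\to D$ sends $e_m$ to $1$. The same argument, with the surjections $D\to k$ and $D^I\to D\times_kD$, proves (2). ∎

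**2.3. Proposition.** *Let $A\in\mathscr E^{dc}$, and let $e_1,\dots,e_m$ be the primitive idempotents of $H^0(A)$. There are quasi-isomorphisms*
$$A\longrightarrow\prod_iA_{e_i}\longleftarrow\prod_iM_i$$
*with each $M_i$ minimal. The first is an isomorphism if $\mathscr E=\mathscr A_{\ge0}$. If $A$ is augmented, we can arrange that both maps respect augmentations, the products being augmented through their last factors.*

*Proof.* The claims about the first map follow from Lemma 2.1(a) and the construction of $A_{e_i}$.

Each $B=A_{e_i}$ is homologically connected. If $W$ is a complement to $dB^0$ in $B^1$, then $k\oplus W\oplus B^{\ge2}$ is a non-negatively graded sub-cdga with the same cohomology as $B$. Take for $M_i$ its minimal model, which exists by (F3).

Given an augmentation $\varepsilon$, order the idempotents so that $\varepsilon_*(e_m)=1$, and extend $\varepsilon$ to $A_{e_m}$ by 2.1(b). The map $M_m\to A_{e_m}$ respects augmentations because $M_m$ has only one. ∎

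## 3. Algebras of finite type

**3.1. Proposition.** *Let $Q$ be cofibrant in $\mathscr E$ and weakly equivalent to a product $M_1\times\dots\times M_m$ of minimal algebras. Then $Q$ has finite type if and only if each $M_i$ has finitely many generators in each degree.*

*Proof.* Choose a quasi-isomorphism $Q\to\prod M_i$, and let $e_i$ be the resulting idempotents. Each augmentation $\varepsilon$ of $Q$ sends exactly one $e_i$ to $1$. Every $i$ occurs, as the composite $Q\to M_i\to k$ shows. It thus suffices to prove that $H(\operatorname{Ind}Q)\cong\operatorname{Ind}M_i$ whenever $\varepsilon_*(e_i)=1$.

Write $e=e_i$ and extend $\varepsilon$ to $Q_e$. We claim that $\operatorname{Ind}Q\to\operatorname{Ind}Q_e$ is a quasi-isomorphism. In $\mathscr A_{\ge0}$ it is an isomorphism, since $1-e=(1-e)^2\in Q_+^2$. In $\mathscr A$ we have $\varepsilon(u)=\varepsilon(y)=1$. The map is then injective, and its cokernel has basis $z,\ y-1$ with $dz=y-1$. The claim follows.

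By (3), $Q_e$ is weakly equivalent to the cofibrant algebra $M_i$. So there is a quasi-isomorphism $M_i\to Q_e$, necessarily augmented. Both algebras are cofibrant, so this map is an augmented homotopy equivalence. Since $\operatorname{Ind}(D^I)=(\operatorname{Ind}D)[t,dt]$, homotopic augmented maps agree on $H(\operatorname{Ind}-)$. Hence $H(\operatorname{Ind}Q_e)\cong H(\operatorname{Ind}M_i)=\operatorname{Ind}M_i$. ∎

In particular, for a homologically disconnected algebra, Definition 1.1 depends neither on the cofibrant replacement nor on the category in which it is taken.

## 4. Proofs of Theorems A, B and C

*Proof of Theorem B.* All cdgas are fibrant, so their finite products are also products in $\operatorname{ho}\mathscr E$. This gives the functor $\operatorname{Prod}(\operatorname{ho}\mathscr E^c)\to\operatorname{ho}\mathscr E^{dc}$. It is fully faithful by (1). Proposition 2.3 gives essential surjectivity and the last assertion. ∎

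*Proof of Theorem A.* The functor is essentially surjective by Proposition 2.3. By the same proposition and (1), full faithfulness need only be checked on $[M,M']$ for minimal $M$ and $M'$. The algebra $M$ is cofibrant in both categories. In both, this set therefore consists of the maps $M\to M'$ modulo homotopies $M\to M'[t,dt]$. ∎

*Proof of Theorem C.* Let $X$ and $Y$ have components $X_1,\dots,X_r$ and $Y_1,\dots,Y_m$, with base points, if any, in the last ones. Then
$$[X,Y]=\prod_l\coprod_i\,[X_l,Y_i],\qquad [X,Y]_+=[X_r,Y_m]_+\times\prod_{l<r}\coprod_i\,[X_l,Y_i].$$
The functor $\Omega$ turns the inclusions of components into the projections of products. It therefore carries these decompositions to (1) and (2), with $A=\Omega(Y)$ and $D=\Omega(X)$.

On each term $\Omega$ is bijective by (F3). This applies to $\mathscr A$ as well as $\mathscr A_{\ge0}$, since a minimal model of $\Omega(Y_i)$ computes the homotopy classes, augmented or not, in both. So $\Omega$ is fully faithful. By Propositions 2.3 and 3.1 and (F3), its essential image consists of the homologically disconnected algebras of finite type. ∎

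# Part 2. Lie models

Sections 5 and 6 are independent of Part 1.

## 5. The Chevalley–Eilenberg functor

A map of graded algebras $\mathrm{CE}(\mathfrak g)\to A$ is an element of degree $-1$ in $A\hat\otimes\mathfrak g$, and compatibility with the differentials is the MC equation. Thus
$$\mathscr A(\mathrm{CE}(\mathfrak g),A)=\mathrm{MC}(A\hat\otimes\mathfrak g),\qquad\text{and in particular}\qquad \mathrm{MC}_\bullet(\mathfrak g)=\langle\mathrm{CE}(\mathfrak g)\rangle. \tag{4}$$

**5.1. Lemma.** *If $\mathfrak g\to\mathfrak g'$ is a surjection in $\hat{\mathscr L}$, then $\mathrm{CE}(\mathfrak g)$ is a cell extension of $\mathrm{CE}(\mathfrak g')$. In particular, $\mathrm{CE}(\mathfrak g)$ is cofibrant, and $\mathrm{MC}_\bullet$ preserves weak equivalences.*

*Proof.* Let $N_0$ be the kernel, put $N_{n+1}=[\mathfrak g,N_n]$, and let $V_n\subset\Sigma\mathfrak g^*$ be the annihilator of $N_n$. Then $S(V_0)=\mathrm{CE}(\mathfrak g')$. Also $\bigcup V_n=\Sigma\mathfrak g^*$, because each continuous functional factors through a nilpotent quotient.

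For $n\ge1$ we have $d'V_n\subset V_n$ and $d''V_n\subset S^2(V_{n-1})$. So $S(V_n)$ is a cell extension of $S(V_{n-1})$: first adjoin lifts of a basis of the $d'$-cocycles of $V_n/V_{n-1}$, and then the remaining generators. The last assertions follow by taking $\mathfrak g'=0$ and using (4) and (F2). ∎

**5.2. Lemma.** *Let $\mathfrak k\in\hat{\mathscr L}$ have subcomplexes $\mathfrak k=F_1\supset F_2\supset\cdots$ such that $[F_p,F_q]\subset F_{p+q}$ and each continuous functional vanishes on some $F_p$. Let $\pi$ be an endomorphism of $\mathfrak k$. Suppose that $1-\pi=d\theta+\theta d$ for a continuous linear map $\theta$ preserving every $F_p$. Then $\pi$ is a weak equivalence.*

*Proof.* Let $W_p\subset\Sigma\mathfrak k^*$ be the annihilator of $F_{p+1}$. Then $W_0=0$, $\bigcup W_p=\Sigma\mathfrak k^*$, and
$$d'W_p\subset W_p,\qquad d''W_p\subset\sum_{i+j=p}W_iW_j .$$
For $p\ge1$, declare the elements of $W_p$ to have weight at most $2p-1$, and extend this filtration multiplicatively to $\mathrm{CE}(\mathfrak k)$. It is increasing, exhaustive and bounded below.

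The differential $d''$ lowers weight, so the associated graded complex is $(S(\operatorname{gr}W),d')$. On it, $\mathrm{CE}(\pi)$ induces $S(\operatorname{gr}\pi^*)$. The dual of $\theta$ shows that $\operatorname{gr}\pi^*$ is chain homotopic to the identity. In characteristic zero $S$ commutes with cohomology, so $S(\operatorname{gr}\pi^*)$ is a quasi-isomorphism. Hence so is $\mathrm{CE}(\pi)$. ∎

For $A\in\mathscr A_+$, let $\mathrm{Har}(A)$ be the Harrison dgla. This is the complete free Lie algebra on $\Sigma^{-1}A_+^*$, with differential dual to the differential and product of $A_+$. Restriction to generators gives the adjunction
$$\hat{\mathscr L}(\mathrm{Har}(A),\mathfrak g)=\mathrm{MC}(A_+\hat\otimes\mathfrak g)=\mathscr A_+(\mathrm{CE}(\mathfrak g),A).$$
Denote the adjunction maps by $i_A:\mathrm{CE}\,\mathrm{Har}(A)\to A$ and $i_{\mathfrak g}:\mathrm{Har}\,\mathrm{CE}(\mathfrak g)\to\mathfrak g$.

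**5.3. Proposition.** *The maps $i_A$ and $i_{\mathfrak g}$ are weak equivalences. The functors $\mathrm{CE}$ and $\mathrm{Har}$ induce inverse anti-equivalences between $\operatorname{ho}\hat{\mathscr L}$ and $\operatorname{ho}\mathscr A_+$.*

*Proof.* Give $\mathrm{CE}\,\mathrm{Har}(A)$ the increasing, exhaustive filtration by the number $n$ of tensor factors from $A_+$. The part with $n\le1$ is the subcomplex $k\oplus A_+$, which $i_A$ maps isomorphically onto $A$.

The term of the differential that uses the product of $A$ lowers $n$. The $n$-th quotient is therefore $(E_n\otimes A_+^{\otimes n})_{S_n}$, where $E_n$ does not depend on $A$. Up to a shift and the sign representation, $E_n$ is dual to the multilinear part of the Chevalley–Eilenberg chain complex of the free Lie algebra on $n$ generators. By (F5) it is acyclic for $n\ge2$. So $i_A$ is a quasi-isomorphism.

By naturality of $i_A$, the functor $\mathrm{Har}$ preserves weak equivalences. The triangle identity $i_{\mathrm{CE}(\mathfrak g)}\circ\mathrm{CE}(i_{\mathfrak g})=\mathrm{id}$ shows that $i_{\mathfrak g}$ is a weak equivalence. Both functors thus descend to the localizations, where the adjunction maps become isomorphisms. ∎

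## 6. Disjoint products and proof of Theorem 1.2

Let $\mathfrak g$ and $\mathfrak h$ be complete dglas. As a graded Lie algebra, $\mathfrak g\sqcup\mathfrak h$ is the completed free product of $\mathfrak g$, $\mathfrak h$ and one generator $x$. Its differential is
$$dx=\tfrac12[x,x],\qquad da=d_{\mathfrak g}a+[x,a]\quad(a\in\mathfrak g),\qquad db=d_{\mathfrak h}b\quad(b\in\mathfrak h).$$
These formulas show that $-x$ is an MC element and that $x\mapsto-x$ defines an isomorphism
$$(\mathfrak g\sqcup\mathfrak h)^{-x}\cong\mathfrak h\sqcup\mathfrak g. \tag{5}$$

Let $\mathfrak k(\mathfrak g,\mathfrak h)$ be the kernel of the surjection $\mathfrak g\sqcup\mathfrak h\to0\sqcup0$ that kills $\mathfrak g$ and $\mathfrak h$. It is a closed dg ideal, and hence a complete dgla.

**6.1. Proposition.** *The inclusion $\mathfrak h\to\mathfrak k(\mathfrak g,\mathfrak h)$ is a weak equivalence.*

*Proof.* Let $\pi$ be the endomorphism of $\mathfrak g\sqcup\mathfrak h$ that fixes $\mathfrak h$ and kills $\mathfrak g$ and $x$. We construct a homotopy to which Lemma 5.2 applies. By a *letter* we mean $x$ or a homogeneous element of $\mathfrak g$ or $\mathfrak h$.

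*Step 1: associative words.* Let $L$ be the uncompleted free product, with the differential above. Then $U(L)$ is the free product of the augmented dg algebras $P=U(\mathfrak g)*k\langle x\rangle$ and $B=U(\mathfrak h)$. In $P$ we have $dx=x^2$ and $P_+=kx\oplus xP_+\oplus\mathfrak gP$. Define $\sigma:P_+\to P_+$ by
$$\sigma(x)=0,\qquad \sigma(xw)=w\quad(w\in P_+),\qquad \sigma(\mathfrak gP)=0 .$$
We check that $d\sigma+\sigma d=1$ on each summand.

- On $x$ we get $\sigma(x^2)=x$.
- On $xw$ with $w\in P_+$ we get $dw+\sigma(x^2w-x\,dw)=xw$.
- For $a\in\mathfrak g$ and $w\in P$ we have $d(aw)\equiv xaw$ modulo $\mathfrak gP$, so we get $\sigma(xaw)=aw$.

As a complex, $U(L)$ is the direct sum of $B$ and of the alternating tensor products of $P_+$ and $B_+$ with at least one factor $P_+$. Put $\sigma=0$ on $B$. On each other summand, apply $\sigma$ to the first factor $P_+$, with the Koszul sign. Then
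$$d\sigma+\sigma d=1-U(\pi)\quad\text{on }U(L).$$
Moreover, $\sigma$ either kills a product of letters or, up to sign, deletes one $x$ from it.

*Step 2: Lie words.* By (F4), projection onto $S^1(L)$ is a chain map $\rho:U(L)\to L$ that restricts to the identity on $L$. Naturality, applied to a free Lie algebra, shows that $\rho(l_1\cdots l_n)$ is a multilinear Lie polynomial in $l_1,\dots,l_n$. Put $\theta=\rho\sigma|_L$. Then $d\theta+\theta d=1-\pi$, and

$(*)$ $\theta$ *sends each Lie word to a linear combination of Lie words in the same letters with one $x$ omitted.*

*Step 3: completion.* Given $n$ and open dg ideals $\mathfrak g'\subset\mathfrak g$, $\mathfrak h'\subset\mathfrak h$ of finite codimension, let $J(n,\mathfrak g',\mathfrak h')$ be spanned by the Lie words that have length at least $n$ or contain a letter from $\mathfrak g'$ or $\mathfrak h'$. The dgla $\mathfrak g\sqcup\mathfrak h$ is the completion of $L$ with respect to these ideals. By $(*)$, $\theta$ maps $J(n+1,\mathfrak g',\mathfrak h')$ into $J(n,\mathfrak g',\mathfrak h')$. So it extends continuously to $\mathfrak g\sqcup\mathfrak h$, and still satisfies $d\theta+\theta d=1-\pi$.

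Let $F_p$ be the closed span of the Lie words with at least $p$ letters from $\mathfrak g$ or $\mathfrak h$. These are subcomplexes, with $F_1=\mathfrak k(\mathfrak g,\mathfrak h)$ and $[F_p,F_q]\subset F_{p+q}$. A continuous functional vanishes on all sufficiently long words, and hence on some $F_p$. By $(*)$, $\theta$ preserves each $F_p$.

Lemma 5.2 now shows that $\pi$ is a weak equivalence of $\mathfrak k(\mathfrak g,\mathfrak h)$. Write it as $\pi=ir$, where $i$ is the inclusion of $\mathfrak h$ and $ri=\mathrm{id}$. Both $ir$ and $ri$ induce isomorphisms on $H(\mathrm{CE}(-))$, so $i$ does too. ∎

**6.2. Proposition.** *For complete dglas $\mathfrak g$ and $\mathfrak h$ there are*

(a) *a weak equivalence $\mathrm{MC}_\bullet(\mathfrak g)\amalg\mathrm{MC}_\bullet(\mathfrak h)\to\mathrm{MC}_\bullet(\mathfrak g\sqcup\mathfrak h)$;*

(b) *an augmented quasi-isomorphism $\mathrm{CE}(\mathfrak g\sqcup\mathfrak h)\to\mathrm{CE}(\mathfrak g)\times\mathrm{CE}(\mathfrak h)$, the target being augmented through its second factor.*

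*Proof.* Let $A$ be a cdga. An element of degree $-1$ in $A\otimes(0\sqcup0)$ has the form $-\tau x+\frac12w[x,x]$, with $\tau\in A^0$ and $w\in A^{-1}$. Its MC equation is
$$d\tau=0,\qquad dw=\tau-\tau^2. \tag{6}$$
Each MC element of $A\hat\otimes(\mathfrak g\sqcup\mathfrak h)$ projects to a solution $(\tau,w)$. We identify two fibres of this projection.

- The fibre over $(0,0)$ is $\mathrm{MC}(A\hat\otimes\mathfrak k(\mathfrak g,\mathfrak h))$.
- The fibre over $(1,0)$ consists of the elements $-x+\eta$, where $\eta$ projects to zero and is an MC element for the differential twisted by $-x$. By (5), it is $\mathrm{MC}(A\hat\otimes\mathfrak k(\mathfrak h,\mathfrak g))$.

For $A=\Omega(\Delta^n)$, the only solutions of (6) are $(1,0)$ and $(0,0)$. Hence there is an isomorphism of simplicial sets
$$\mathrm{MC}_\bullet(\mathfrak g\sqcup\mathfrak h)\cong\mathrm{MC}_\bullet(\mathfrak k(\mathfrak h,\mathfrak g))\amalg\mathrm{MC}_\bullet(\mathfrak k(\mathfrak g,\mathfrak h)).$$
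Part (a) follows from Proposition 6.1 and Lemma 5.1.

For (b), note that $R:=\mathrm{CE}(0\sqcup0)$ is $k[\tau,w]$ with the differential (6). The map $R\to k\times k$ with $\tau\mapsto(1,0)$ is a quasi-isomorphism, because $\tau-\tau^2$ is not a zero divisor in $k[\tau]$. By Lemma 5.1, $C:=\mathrm{CE}(\mathfrak g\sqcup\mathfrak h)$ is a cell extension of $R$. Therefore
$$C\longrightarrow C\otimes_R(k\times k)=C/(\tau-1,w)\times C/(\tau,w)$$
is a quasi-isomorphism.

By (4), the two factors represent the two fibres described above. They are thus $\mathrm{CE}(\mathfrak k(\mathfrak h,\mathfrak g))$ and $\mathrm{CE}(\mathfrak k(\mathfrak g,\mathfrak h))$. By Proposition 6.1, they map quasi-isomorphically to $\mathrm{CE}(\mathfrak g)$ and $\mathrm{CE}(\mathfrak h)$. Finally, the augmentation of $C$ corresponds to the MC element $0$, which comes from $0\in\mathfrak h$. ∎

*Proof of Theorem 1.2.* Apply Proposition 6.2(a) repeatedly. ∎

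## 7. Proof of Theorem D

Let $k=\mathbb Q$. We first show that the essential image of $\mathrm f\mathbb Q\text{-ho}\,\hat{\mathscr L}^{dc}$ under $\mathrm{CE}$ is $\mathrm f\mathbb Q\text{-ho}\,\mathscr A^{dc}_+$. By Proposition 6.2(b),
$$\mathrm{CE}(\mathfrak g_1\sqcup\dots\sqcup\mathfrak g_m)\simeq\mathrm{CE}(\mathfrak g_1)\times\dots\times\mathrm{CE}(\mathfrak g_m), \tag{7}$$
with the augmentation on the last factor.

If $\mathfrak g$ is non-negatively graded, then $\mathrm{CE}(\mathfrak g)$ is cofibrant and generated in positive degrees. It is therefore homologically connected and has a unique augmentation, for which $\operatorname{Ind}\mathrm{CE}(\mathfrak g)=\Sigma\mathfrak g^*$. Since $H(\mathfrak g)$ is the linear dual of $H(\mathfrak g^*)$, the algebra $\mathrm{CE}(\mathfrak g)$ has finite type exactly when $H(\mathfrak g)$ is finite-dimensional in each degree. By (7) and Proposition 3.1, $\mathrm{CE}$ thus sends $\mathrm f\mathbb Q\text{-ho}\,\hat{\mathscr L}^{dc}$ into $\mathrm f\mathbb Q\text{-ho}\,\mathscr A^{dc}_+$.

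Conversely, let $A\in\mathrm f\mathbb Q\text{-ho}\,\mathscr A^{dc}_+$. By Propositions 2.3 and 3.1, $A\simeq M_1\times\dots\times M_m$ as augmented algebras, with each $M_i$ minimal of finite type. The dgla $\mathfrak g_i:=\mathrm{Har}(M_i)$ is non-negatively graded, and $\mathrm{CE}(\mathfrak g_i)\simeq M_i$ by Proposition 5.3. By Proposition 3.1 and the preceding paragraph, $H(\mathfrak g_i)$ is finite-dimensional in each degree. Now (7) gives $A\simeq\mathrm{CE}(\mathfrak g_1\sqcup\dots\sqcup\mathfrak g_m)$.

Proposition 5.3 and the pointed case of Theorem C therefore give anti-equivalences
$$\mathrm f\mathbb Q\text{-ho}\,\hat{\mathscr L}^{dc}\ \xrightarrow{\ \mathrm{CE}\ }\ \mathrm f\mathbb Q\text{-ho}\,\mathscr A^{dc}_+\ \xleftarrow{\ \Omega\ }\ \mathrm{fN}\mathbb Q\text{-ho}\,\mathscr S^{dc}_+ .$$

It remains to identify the resulting equivalence with $\mathrm{MC}_\bullet$. Since $\mathrm{CE}(\mathfrak g)$ is cofibrant, the derived adjoint of $\Omega$ sends it to $\langle\mathrm{CE}(\mathfrak g)\rangle=\mathrm{MC}_\bullet(\mathfrak g)$. For $\mathfrak g$ in the left-hand category, this space lies in the right-hand one, by Theorem 1.2 and (F3). So the derived adjunction of (F2) restricts to the middle and right-hand categories. An adjoint of an equivalence is a quasi-inverse to it. The equivalence from left to right is thus $\mathrm{MC}_\bullet$, and its quasi-inverse is $X\mapsto\mathrm{Har}(\Omega(X))$. ∎
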